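# Optimal bounds on the levels and the number of confined states in flat elliptic quantum dots and wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a flat elliptic quantum dot of given area with a finite barrier, we determine exactly the greatest lower bound of every excited level and the largest possible number of bound states. Both are set by an infinitely elongated dot, whose binding thresholds are the roots of an explicit equation in Bessel functions. A dot with semiaxes $a,b$ and depth $V_0$ never binds more than $\lceil m\,abV_0/\hbar^2\rceil$ states. This is twice the semiclassical number, and the coefficient cannot be lowered. The results hold at every depth and eccentricity, and remain optimal when the mass in the barrier exceeds that in the dot.

## I. Introduction

A self-assembled quantum dot is often modelled by a constant potential on a bounded region, surrounded by a barrier of finite height. Such a dot holds only finitely many states. The basic questions are how many there are, how low they can lie, and how the answers depend on the shape. The same equation describes the subbands of a quantum wire and the modes of a weakly guiding optical fiber.

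Van den Broek and Peeters [1] treated the elliptic dot by matching one product of Mathieu functions inside to one outside. They found that elongation leaves the number of states roughly unchanged in the range they plotted. Their matching condition is not exact, because the angular functions on the two sides of the boundary differ. The correct solution couples infinitely many Mathieu functions, as is known for dielectric waveguides [2,3]. Waveguide cutoffs have accordingly been computed numerically, for low modes and chosen aspect ratios [4].

Rigorous bounds on the number of bound states in two dimensions are given in Refs. [5,6]. The one closest to our problem is due to Laptev, Read and Schimmer [7]. In units $\hbar^2/2m=1$, it bounds the number of states odd about an axis of a dot of area $S$ by $4.32\,V_0S/2$. Their proof uses the one-dimensional inequality of Hundertmark, Lieb and Thomas [8], which is saturated by a delta well and thus suggests that thin dots bind best. Shape optimization for the related logarithmic potential operator has dealt with its leading eigenvalue and its Schatten norms [9].

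Here we solve the optimization problem over ellipses for every excited level. We prove that an infinitely thin ellipse, which we call the needle, binds its $k$th excited state at a smaller depth than any ellipse of the same area, and we obtain that depth exactly. It follows that the total number of states is at most $\lceil V_0S/2\pi\rceil$ in the above units. To our knowledge, neither the extremal property nor this optimal bound was known.

Section II reduces the problem to the unit disk and solves it for the needle. Section III proves the comparison with an arbitrary ellipse and derives its consequences, and Sec. IV concludes. The appendix contains an estimate for Bessel functions.

## II. The problem and equations

The particle has potential energy $0$ and mass $m_1$ for $x^2/a^2+y^2/b^2<1$, and potential energy $V_0$ and mass $m_2$ elsewhere. The wave function $\Psi$, taken real, and $m^{-1}\partial_n\Psi$ are continuous at the boundary. We write

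$$
r=\frac ab\ge1,\qquad \mu=\frac{m_2}{m_1},\qquad \gamma^2=\frac{2m_1}{\hbar^2}\,abV_0 . \tag{1}
$$

The levels below $V_0$ are $E_0\le E_1\le\dots\le E_{N-1}$, counted with multiplicity.

For $a>b$ we use elliptic coordinates $x=f\cosh u\cos v$, $y=f\sinh u\sin v$, with $f^2=a^2-b^2$. The boundary is $u=U=\operatorname{artanh}(1/r)$ and consists of the points $(a\cos v,b\sin v)$. For a circle we use instead the polar angle $v$ and $u-U=\ln(\rho/a)$, where $\rho$ is the radius.

A single product $F(u)G(v)$ on each side would require the same $G$ to solve both

$$
G''+(c_1-2q_1\cos2v)G=0,\qquad G''+(c_2+2q_2\cos2v)G=0,
$$

with $q_1,q_2>0$ when $a>b$. Subtraction gives $G=0$. No bound state of a noncircular dot therefore has the form used in Ref. [1].

At the binding threshold $E=V_0$, however, the exterior can be eliminated exactly. Let $\psi(v)=\sum_n c_ne^{inv}$ be the boundary value of $\Psi$, and define

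$$
Ke^{inv}=|n|e^{inv},\qquad B[\psi]=\oint\psi\,K\psi=2\pi\sum_n|n||c_n|^2, \tag{2}
$$

where $\oint$ denotes $\int_0^{2\pi}dv$. Since the coordinates are conformal, the exterior integral of $|\nabla\Psi|^2$ equals $\iint(\Psi_u^2+\Psi_v^2)\,du\,dv$. For given $\psi$ its infimum is $B[\psi]$. The infimum is approached by $\sum_n c_ne^{-|n|(u-U)}e^{inv}$, multiplied by a cutoff that falls linearly to zero over an increasingly long interval of $u$.

We map the dot onto the unit disk by $x=aX$, $y=bY$, and write $\|\cdot\|$ for the $L^2$ norm on the disk. The infimum of $(2m_1/\hbar^2)\langle\Psi|H-V_0|\Psi\rangle$ over all continuations to the exterior is then $Q_r[\Psi]-\gamma^2\|\Psi\|^2$, where

$$
Q_r[\Psi]=\frac1r\|\Psi_X\|^2+r\|\Psi_Y\|^2+\frac1\mu B[\psi]. \tag{3}
$$

This form, defined on $H^1$ of the disk, has discrete eigenvalues $0=\lambda_0<\lambda_1(r)\le\lambda_2(r)\le\dots$. By the min-max principle [10], $N$ is the largest dimension of a subspace on which $H-V_0$ is negative. Hence

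$$
N=\#\{k\ge0:\lambda_k(r)<\gamma^2\}, \tag{4}
$$

so that $\lambda_k(r)$ is the value of $\gamma^2$ above which level $k$ is bound.

For large $r$, Eq. (3) favors functions of $X=\cos v$ alone. For these $\|\Psi\|^2=\oint\psi^2\sin^2v$. This leads to the needle problem

$$
K\psi=\Lambda\sin^2v\;\psi,\qquad \psi(-v)=\psi(v). \tag{5}
$$

We denote its eigenvalues by $0=\Lambda_0<\Lambda_1\le\dots$ and its eigenfunctions by $\psi_k$, orthonormal with weight $\sin^2v$. That thin wells act as delta potentials on a line is familiar [11]. The precise relation needed here is proved in Sec. III.

Equation (5) can be solved in closed form. Its solutions split into two classes, containing only even ($p=0$) or only odd ($p=1$) harmonics. With $s=\Lambda/4>0$ it becomes

$$
nc_n=s\,(2c_n-c_{n+2}-c_{n-2}),\qquad n=p,p+2,\dots, \tag{6}
$$

where in the first equation we set $c_{p-2}=c_p$. For $p=1$ this convention is the symmetry $c_{-1}=c_1$. For $p=0$ it reproduces the $n=0$ component of Eq. (5), which is $c_0=c_2$.

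Equation (6) is the recursion of a tight-binding chain in a uniform field [12]. Up to a factor, its only decaying solution is

$$
c_n=(-1)^{(n-p)/2}J_{n/2-s}(s). \tag{7}
$$

The condition at the end of the chain gives

$$
J_{p/2-s}(s)+J_{p/2-1-s}(s)=0,\qquad \Lambda=4s. \tag{8}
$$

In the appendix we show that Eq. (8) is equivalent to

$$
\sin\left[\pi(s-p/2)-\varphi_p(s)\right]=0,
$$

where $\varphi_p$ is continuous and $0<\varphi_p<\pi/4$. Every root thus lies in an interval $k/2<s<k/2+1/4$ with $k\equiv p\pmod2$. Each such interval with $k\ge1$ contains at least one root.

To count the roots, we write Eq. (6) as $L_+(s)c=0$, where $L_+$ is the matrix of the form

$$
\sum_{n=p,p+2,\dots}\left[nc_n^2-s(c_n-c_{n+2})^2\right].
$$

Its eigenvalues decrease strictly with $s$, at a rate of at most $4$. At $s=0$ and $p=0$ they are $0,2,4,\dots$, so there is no root in $0<s<1/4$.

If the sum is extended over all $n\equiv p\pmod 2$, the matrix represents $-i\partial_v-2s+2s\cos2v$. The periodic gauge factor $e^{is\sin2v}$ removes the last term, and the spectrum is the ladder $n-2s$. Cutting the bond between $p-2$ and $p$ is a perturbation of rank one that splits off $L_+$. Therefore $L_+$ has at most one eigenvalue in each gap of the ladder.

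Suppose that two roots $s<s'$ lay in the $k$th interval. Then $L_+(s)$ would have the eigenvalue $0$ and a second eigenvalue in $(0,4(s'-s)]\subset(0,1)$. Both would lie in the gap $(k-2s,\,k+2-2s)$, which is impossible. Each root also has only the one eigenvector (7). We conclude that

$$
2k<\Lambda_k<2k+1\qquad(k\ge1), \tag{9}
$$

and that $\Lambda_k/4$ is the unique root of Eq. (8), with $p\equiv k\pmod 2$, in $(k/2,\,k/2+1/4)$.

The appendix also gives $\Lambda_k-2k\to2/3$ for large $k$. Evaluation by hand gives $\Lambda_1\approx2.74$ and $\Lambda_2\approx4.47$. These two values are not used in any proof.

## III. Analytical results

Our central result is that for all $r\ge1$, $\mu\ge1$ and $k\ge1$,

$$
\boxed{\;\frac{\Lambda_k}{\mu}<\lambda_k(r)\le\frac{\Lambda_k}{\mu}+\frac{\Lambda_k^2}{r}\;} \tag{10}
$$

Every threshold thus converges to its needle value as $r\to\infty$, and no ellipse reaches that value.

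For the upper bound we take $\Psi$ independent of $Y$, with $\psi=\sum_{j\le k}w_j\psi_j$ and $\|\Psi\|^2=\sum_jw_j^2=1$. Then $B[\psi]\le\Lambda_k$, and

$$
\|\Psi_X\|^2=\oint\psi_v^2=\oint(K\psi)^2=\oint\sin^4v\,\Big(\sum_jw_j\Lambda_j\psi_j\Big)^2\le\Lambda_k^2 .
$$

The min-max principle gives the right side of Eq. (10).

For the lower bound it suffices to take $\mu=1$, since for $\mu\ge1$ the form (3) is at least $1/\mu$ times the form with equal masses. We treat thin and thick dots separately.

*Thin dots:* $2k+1\le\pi^2r/4$. Let $h=\sqrt{1-X^2}$, and let a bar denote the average over the chord $|Y|<h$. Put $\bar\psi(v)=\bar\Psi(\cos v)$. We first prove that, for every $r$,

$$
Q_r[\Psi]\ge B[\bar\psi]+\frac{\pi^2r}{4}\,\|\Psi-\bar\Psi\|^2 . \tag{11}
$$

By density we may assume that $\Psi$ is a polynomial. Its parts even and odd in $Y$ contribute separately to both sides. For the odd part $\bar\Psi=0$, and Eq. (11) follows from $\|\Psi_Y\|^2\ge(\pi^2/4)\|\Psi\|^2$.

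For even $\Psi$ we write

$$
g=\bar\psi-\psi=\sum_{n\ge0}g_n\cos nv,\qquad \tilde g=\sum_{n\ge1}g_n\sin nv .
$$

Differentiating $\bar\psi(v)=\int_0^1\Psi(\cos v,\theta\sin v)\,d\theta$ and integrating by parts in $\theta$ gives

$$
\bar\psi_v=-\sin v\;\overline{\Psi_X}-g\cot v .
$$

Since $B[g]\ge0$, we obtain

$$
B[\bar\psi]-B[\psi]\le2\oint\bar\psi\,Kg=-2\oint\bar\psi_v\,\tilde g
=2\oint\sin v\;\overline{\Psi_X}\,\tilde g+2\oint g\tilde g\cot v . \tag{12}
$$

The last integral, which comes from the variation of the chord length, has a definite sign. The polynomial $P(\zeta)=\sum g_n\zeta^n$ equals $g+i\tilde g$ at $\zeta=e^{iv}$. It vanishes at $\zeta=\pm1$, because the chords shrink to points there. Since $\cot v=i(\zeta^2+1)/(\zeta^2-1)$, the product $P^2\cot v$ is a polynomial in $\zeta$ with constant term $-ig_0^2$. The imaginary part of its integral gives

$$
\oint g\tilde g\cot v=-\pi g_0^2\le0 .
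$$

For the other term we use $g=-h^{-1}\int_0^hY\Psi_Y\,dY$ and $|dv|=|dX|/h$. The Schwarz inequality on each chord yields

$$
\oint\tilde g^2\le\oint g^2\le\frac13\|\Psi_Y\|^2,\qquad
\oint\sin^2v\;\overline{\Psi_X}^{\,2}\le\|\Psi_X\|^2 .
$$

The right side of Eq. (12) is therefore at most $r^{-1}\|\Psi_X\|^2+(r/3)\|\Psi_Y\|^2$, and

$$
Q_r[\Psi]\ge B[\bar\psi]+\frac{2r}{3}\|\Psi_Y\|^2 .
$$

For even functions $\|\Psi_Y\|^2\ge\pi^2\|\Psi-\bar\Psi\|^2$, which completes the proof of Eq. (11).

Now choose $\Psi\ne0$ in the span of the lowest $k+1$ eigenfunctions of $Q_r$, such that $\bar\psi$ is orthogonal to $\psi_0,\dots,\psi_{k-1}$ with weight $\sin^2v$. Since $\Lambda_k<2k+1\le\pi^2r/4$,

$$
\lambda_k\|\Psi\|^2\ge Q_r[\Psi]\ge\Lambda_k\|\bar\Psi\|^2+\frac{\pi^2r}{4}\|\Psi-\bar\Psi\|^2\ge\Lambda_k\|\Psi\|^2 .
$$

Equality would force $\Psi=\bar\Psi$, and then $\Psi_X=0$ by Eq. (3). But a nonzero constant is not orthogonal to $\psi_0$. Hence $\lambda_k>\Lambda_k$.

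*Thick dots:* $2k+1>\pi^2r/4$. We put $\lambda=2k+1$ and show that $N\le k$ at $\gamma^2=\lambda$. By Eqs. (4) and (9), this gives $\lambda_k\ge2k+1>\Lambda_k$. Let $N^e$ and $N^o$ count the states even and odd in $y$. We compare the dot with a circle and with a rectangle.

For the circle, the eigenfunctions of $Q_1$ are $J_l(\sqrt{\lambda_j}\,\rho)e^{\pm ilv}$, with boundary condition $J_{l-1}(\sqrt{\lambda_j})=0$. The tabulated Bessel zeros [13] give the lowest thresholds, with multiplicities in parentheses:

$$
0\ (1),\quad 5.78\ldots\,(2),\quad 14.68\ldots\,(3),\quad 26.37\ldots\,(2),\quad 30.47\ldots\,(2). \tag{13}
$$

Each nonzero group contains exactly one state odd in $Y$. Let $N_c(\lambda)$ and $N_c^o(\lambda)$ be the corresponding counts of thresholds below $\lambda$. The identity

$$
rQ_r=Q_1+r(r-1)\|\Psi_Y\|^2+(r-1)\left(\|\Psi_Y\|^2+B[\psi]\right) \tag{14}
$$

shows at once that

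$$
N\le N_c(r\lambda). \tag{15}
$$

For odd $\Psi$ we can do better, because $B[\psi]\ge\oint\psi^2=2\int\Psi(X,h)^2\,dX/h$. On each half chord,

$$
\int_0^h\Psi_Y^2\,dY+\frac{\Psi(X,h)^2}{h}\ge\frac{\omega^2}{h^2}\int_0^h\Psi^2\,dY,
$$

where $\omega$ is the least positive root of $\omega\cot\omega=-1$. Since $2\cot2>-1$, we have $\omega>2$. Thus $\|\Psi_Y\|^2+B[\psi]\ge4\|\Psi\|^2$. Inserting this and $\|\Psi_Y\|^2\ge(\pi^2/4)\|\Psi\|^2$ into Eq. (14) gives

$$
N^o\le N_c^o(\lambda'),\qquad
\lambda'=4+\Big(\lambda-4+\frac{\pi^2}{4}\Big)r-\frac{\pi^2}{4}r^2\le4+\frac{(\lambda-4+\pi^2/4)^2}{\pi^2}. \tag{16}
$$

For the rectangle we use units $\hbar^2/2m=b=1$, in which $V_0=z^2$ with $z^2=\lambda/r>\pi^2/4$. We enlarge the well to $|x|<r$, $|y|<1$ and impose Neumann conditions on the lines $x=\pm r$. Neither step decreases the number of bound states, and the resulting problem separates.

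The square well in $y$ has $M=\lceil2z/\pi\rceil\ge2$ levels, with binding energies $\eta_n^2$, and only odd $n$ give even states. The longitudinal energies are $(j\pi/2r)^2$ with $j\ge0$. Hence

$$
N\le\sum_{n=1}^M\lceil A_n\rceil,\qquad N^e\le\sum_{n\ \mathrm{odd}}\lceil A_n\rceil,\qquad A_n=\frac{2r\eta_n}{\pi}. \tag{17}
$$

The sum of the $\eta_n$ follows from the first Zakharov–Faddeev trace formula [14]. For a bounded potential $W$ of compact support, with transmission probability $T(\kappa)$, it states that

$$
\sum_n\eta_n=-\frac14\int W\,dy+\frac1{2\pi}\int_0^\infty\ln\frac1{T(\kappa)}\,d\kappa .
$$

For our well $\int W\,dy=-2z^2$, and

$$
\frac1T=1+\frac{z^4\sin^2\!\big(2\sqrt{\kappa^2+z^2}\big)}{4\kappa^2(\kappa^2+z^2)}
\le\frac{(1+z^2/2\kappa^2)^2}{1+z^2/\kappa^2}.
$$

Using $\int_0^\infty\ln(1+c^2/\kappa^2)\,d\kappa=\pi c$, we find $\sum_n\eta_n\le z^2/2+(\sqrt2-1)z/2$. Equation (17) then gives

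$$
N<M+\lambda\left(\frac1\pi+\frac{\sqrt2-1}{\pi z}\right).
$$

Since $k+1=(\lambda+1)/2$, the desired inequality $N\le k$ holds whenever

$$
\lambda\left(\frac12-\frac1\pi-\frac{\sqrt2-1}{\pi z}\right)\ge M-\frac12 . \tag{18}
$$

Because $z>(M-1)\pi/2$, the bracket exceeds $0.097$ for $M=2$, $0.139$ for $M=3$, and $0.153$ for $M\ge4$. Moreover $\lambda\ge z^2>(M-1)^2\pi^2/4$. This establishes Eq. (18) for all $M\ge5$, and also for $M=4$, where the odd integer $\lambda$ is at least $23$. Equation (18) further holds for $M=3$ if $\lambda\ge19$, and for $M=2$ if $\lambda\ge17$. Finitely many values of $k$ remain.

For $M=3$ we have $\lambda>\pi^2$, so the remaining values are $k=5,6,7,8$. Here $r\lambda<\lambda^2/\pi^2$, which is less than $12.3$, $17.2$, $22.8$ and $29.3$ respectively. Equations (13) and (15) give $N\le3,6,6,8$, as required.

For $M=2$ the only even transverse level has $\eta_1^2=z^2-\xi^2$, where $\xi=z\cos\xi$ and $0<\xi<\pi/2$. The root $\xi$ increases with $z$, and $(\pi/2)\cos0.93>0.93$, so $\xi^2>0.86$. Therefore

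$$
A_1^2<\frac4{\pi^2}\left(\lambda r-0.86\,r^2\right). \tag{19}
$$

The right side increases with $r$ on the allowed range $r<4\lambda/\pi^2$, and is less than $0.108\lambda^2$ at its end. Thus $N^e\le\lceil\lambda/3\rceil$. Together with Eqs. (13) and (16), this gives the following bounds.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\lambda'<$ | 4.3 | 5.3 | 7.1 | 9.7 | 13.1 | 17.4 | 22.4 |
| $N^o\le$ | 0 | 0 | 1 | 1 | 1 | 2 | 2 |
| $N^e\le$ | 1 | 2 | 3 | 3 | 4 | 5 | 5 |

The table proves $N\le k$ except for $k=3$ and $k=6$.

For $k=3$ and $r\le2$, Eq. (15) gives $N\le N_c(14)=3$. For $k=3$ and $r\ge2$, Eq. (16) gives $\lambda'<5.1$, so $N^o=0$ and again $N\le3$.

For $k=6$ and $r\le3.5$, Eq. (19) gives $A_1^2<14.2$, so $N^e\le4$ and $N\le6$. For $k=6$ and $r\ge3.5$, Eq. (16) gives $\lambda'<14$, so $N^o\le1$ and again $N\le6$. This completes the proof of Eq. (10).

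We now turn to the energy spectrum. Suppose that level $k$ is bound. On the span of the lowest $k+1$ states $\langle H\rangle\le E_k$, and since $E_k<V_0$ the kinetic energy is at most $E_k\int_{\rm dot}\Psi^2$. The restriction to the dot is injective on this span, since a function vanishing there would have zero kinetic energy. The min-max principle for Eq. (3) then gives

$$
E_k\ge\frac{\hbar^2\lambda_k(r)}{2m_1ab}.
$$

Conversely $E_k<V_0$, so this value is approached as the depth decreases to the threshold. By Eq. (10), at fixed area and for $m_2\ge m_1$,

$$
\inf_{V_0,\;a/b}E_k=\frac{\hbar^2\Lambda_k}{2m_2\,ab}>\frac{\hbar^2k}{m_2\,ab}\qquad(k\ge1), \tag{20}
$$

and the infimum is not attained. For equal masses, the last expression is $(\hbar^2/2m)\,2\pi k/S$. This is half the Weyl value, and $2\pi$ is the constant of the Li–Yau bound for hard walls [15]. Equation (9) shows that for finite barriers the factor one half cannot be improved.

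For the number of states, Eqs. (4), (9) and (10) give

$$
\max_{a/b}N=1+\#\{k\ge1:\Lambda_k<\mu\gamma^2\}\le\left\lceil\frac{m_2\,abV_0}{\hbar^2}\right\rceil . \tag{21}
$$

The maximum is reached by all sufficiently elongated dots. The inequality is an equality whenever $\mu\gamma^2$ lies in an interval $[2j+1,2j+2]$ with integer $j\ge0$, and the two sides never differ by more than one.

A deep circular dot has $N\sim\gamma^2/4$, so elongation at fixed area multiplies the number of states asymptotically by $2m_2/m_1$. At the strength $\gamma=9$ considered in Ref. [1], with equal masses, the Bessel zeros give $23$ states for the circle. A sufficiently long ellipse has exactly $41$.

These results also measure the error of the single-product condition of Ref. [1], which for equal masses equates $F'/F$ on the two sides of $u=U$. At threshold the exterior value is $-l$. Inside, the even solution obeys

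$$
F''=(c-2q\cosh2u)F,\qquad F'(0)=0,\qquad q=\frac{\gamma^2}{4}\Big(r-\frac1r\Big),
$$

with $c=-2q+O(\sqrt q)$ for large $q$ [13]. As $r\to\infty$ we have $U\sim1/r$, and hence $F'(U)/F(U)\to-\gamma^2$. That condition therefore places the needle thresholds at $\gamma^2=l$, whereas the true values lie between $2l$ and $2l+1$.

Some restriction on the masses is necessary. For $\mu<1/2$ the count $\gamma^2/4$ of a deep circular dot exceeds the right side of Eq. (21). For any $\mu<1$ the form (3) is at least the form with $\mu=1$. The lower bound on $E_k$ and the upper bound on $N$ then remain valid with $m_2$ replaced by $m_1$, but we do not claim that they are optimal.

## IV. Conclusions

Although the elliptic dot with a finite barrier is not separable, its extremal spectral properties can be found exactly. For $m_2\ge m_1$ and fixed area, the needle minimizes every binding threshold. Its thresholds and eigenfunctions are given by Eqs. (7) and (8), and Eq. (10) bounds the distance of any ellipse from this limit. The optimal bounds on the levels and on their number are Eqs. (20) and (21). Individual levels at a given eccentricity and finite binding energy still require the coupled Mathieu expansion.

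For equal masses, each level of the dot is the bottom of a subband of the elliptic wire with the same cross section, so Eqs. (20) and (21) apply to wires as well. In particular, a dot has a single state, and a wire a single subband, for every eccentricity if and only if $\gamma^2\le\Lambda_1\approx2.74$. The corresponding value for a circle is $5.78$. The same criterion governs single-mode operation of an elliptical fiber in the scalar approximation. Whether the upper bound in Eq. (21) extends to all convex dots is left open.

## Appendix

We derive the phase form of Eq. (8), using Debye's path of steepest descent. For real $\nu$ and $s>0$ one has [16]

$$
J_{-\nu}(s)=\operatorname{Re}\left[e^{i\pi\nu}H^{(1)}_\nu(s)\right],\qquad
H^{(1)}_\nu(s)=\frac1{\pi i}\int_{-\infty}^{\infty+i\pi}e^{s\sinh w-\nu w}\,dw . \tag{A.1}
$$

Put $\nu=s-p/2$ and $\phi=w-\sinh w$. The left side of Eq. (8) becomes $\pi^{-1}\operatorname{Im}(e^{i\pi\nu}Z_p)$, with

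$$
Z_p=\int e^{-s\phi}\left(e^{pw/2}-e^{(p/2-1)w}\right)dw .
$$

The contour runs along the negative axis $w=-t$ to the origin, and then along the curve

$$
w=\alpha+i\beta,\qquad \cosh\alpha=\frac{\beta}{\sin\beta},\qquad \alpha>0,\quad 0<\beta<\pi .
$$

On each branch $\phi$ is real and increases from $0$ at the origin to $\infty$. We regard $t$ and $w=\alpha+i\beta$ as functions of $\phi$.

The factor multiplying $e^{-s\phi}$ is $4\,d\cosh(w/2)$ for $p=1$ and $d\cosh w+d\phi$ for $p=0$. The term $d\phi$ integrates to zero. After integration by parts, $Z_p$ is a positive multiple of $\int_0^\infty e^{-s\phi}\chi_p\,d\phi$, where

$$
\chi_0=\cosh w-\cosh t,\qquad \chi_1=\cosh\frac w2-\cosh\frac t2 . \tag{A.2}
$$

It suffices to prove that $0<\operatorname{Im}\chi_p<-\operatorname{Re}\chi_p$ for $\phi>0$. Then $Z_p=-|Z_p|e^{-i\varphi_p}$ with $0<\varphi_p<\pi/4$, and Eq. (8) takes the form stated in Sec. II.

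The imaginary parts are clearly positive. The remaining inequalities both follow from

$$
R\equiv\cosh\alpha+\cos\beta-1+\sinh\alpha\sin\beta<\cosh t . \tag{A.3}
$$

For $p=0$, use $\cosh\alpha\cos\beta\le\cosh\alpha+\cos\beta-1$. For $p=1$, use

$$
\left[\operatorname{Re}\cosh\frac w2+\operatorname{Im}\cosh\frac w2\right]^2=\frac{R+1}{2},\qquad
\cosh^2\frac t2=\frac{\cosh t+1}{2}.
$$

Both sides of Eq. (A.3) equal $1$ at $\phi=0$. From $dw/d\phi=(1-\cosh w)^{-1}$ and $\cosh\alpha+\cos\beta=|1+\cosh w|$ we obtain

$$
\frac{dR}{d\phi}=\frac{\sin\beta-\sinh\alpha\cos\beta}{\cosh\alpha-\cos\beta},\qquad
\frac{d\cosh t}{d\phi}=\coth\frac t2 . \tag{A.4}
$$

For $\beta\ge\pi/2$, the denominator in the first expression exceeds the numerator by at least

$$
(1-|\cos\beta|)\cosh\alpha+|\cos\beta|-\sin\beta\ge0 .
$$

Hence $dR/d\phi\le1<\coth(t/2)$.

For $\beta\le\pi/2$ we have $\beta^2+\sin^2\beta\le4(1-\cos\beta)$. Indeed, the difference vanishes with its derivative at $0$ and has second derivative $4\cos\beta\,(1-\cos\beta)\ge0$. Consequently

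$$
|w|\sin\beta\le\tfrac12\left(\alpha^2+\beta^2+\sin^2\beta\right)\le2(\cosh\alpha-\cos\beta).
$$

Also $t\le|w|$, because $\sinh t-t=|\sinh w-w|\le\sinh|w|-|w|$. Therefore

$$
\frac{dR}{d\phi}\le\frac2{|w|}\le\frac2t<\coth\frac t2 ,
$$

which proves Eq. (A.3).

For large $s$ the integral is dominated by small $\phi$, where $w\sim te^{i\pi/3}$ and $\arg\chi_p\to5\pi/6$. Laplace's method then gives $\varphi_p\to\pi/6$, that is, $\Lambda_k-2k\to2/3$.
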